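# Off-equilibrium end-to-end correlations of the random Ising quantum chain: rigorous asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the large-size behaviour of the average end-to-end correlation of the random Ising quantum chain released from a fully magnetised state. All fermion modes are controlled, and no renormalization-group approximation is made. For the state magnetised along $x$, we obtain the critical limit of $L$ times the correlation, uniformly in time. It is an explicit universal function of $\ln t/\sqrt L$, with an amplitude fixed by the surface magnetisation. The corresponding limit is also found in the ferromagnetic phase. In the paramagnetic phase near criticality, the stationary value decays at an explicit exponential rate, with a correction of order $L^{1/3}$ in the exponent. For the state magnetised along $z$, the stationary value is at most stretched-exponentially small in every phase. The last two results correct earlier predictions.

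## 1 Introduction

The growth of correlations between the ends of a homogeneous Ising chain, started in a product state, was computed by Iglói and Rieger [1]. Abriet and Karevski [2] treated random couplings, using numerics and a random-walk argument for the lowest fermion mode. For the state magnetised along $x$, they proposed that the average stationary correlation scales as $1/L$ at criticality, tends to a constant in the ferromagnetic phase, and behaves as $L^{-3/2}e^{-aL}$ in the paramagnetic phase. They expected similar behaviour for the state magnetised along $z$.

Most related work is numerical or rests on the strong-disorder renormalization group (RG). In equilibrium, the RG predicts a $1/L$ end-to-end correlation at criticality, and stretched-exponential corrections to average correlations in the paramagnetic phase [3,4]. Roósz, Lin and Iglói [5] observed numerically that the magnetisation after a critical quench scales with $\ln t/\sqrt L$. On the rigorous side, Marković and Schulz-Baldes [6] recently approximated the lowest mode of the equivalent random hopping chain by the exponential of a random walk, and deduced a logarithmic lower bound on transport.

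An asymptotic formula requires, in addition, upper bounds on all the other modes, down to energies at which the localisation length diverges. We prove such bounds here. Their starting point is the transfer-operator method of Kunz and Souillard [7], with a norm estimate of uncertainty-principle type as in [8]. To our knowledge, the limit laws obtained below are new, and none of the three regimes of [2] had been established rigorously.

Section 2 sets up the model and some identities for a single sample. Section 3 states the results and then proves them. Section 4 is a summary.

## 2 Random Ising quantum chain

We consider

$$H=-\tfrac12\sum_{k=1}^{L-1}J_k\sigma^x_k\sigma^x_{k+1}-\tfrac12\sum_{k=1}^Lh_k\sigma^z_k ,\tag{1}$$

where the factor $\frac12$ fixes the unit of time. The $J_k$ and $h_k$ are two independent i.i.d. sequences in $(0,\Lambda]$, with $\Lambda\ge1$. Square brackets denote the disorder average. We assume that:

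- $s=\ln J^2$ has a bounded density $\nu(s)$;
- $[J^{-\gamma_0}]+[h^{-\gamma_0}]<\infty$ for some $\gamma_0>0$.

The field may be constant. The uniform distributions of [2,4,5] are all covered. Put $X_k=\ln(J_k/h_k)$, $\delta=-[X]$ and $v^2=\operatorname{Var}X$. The critical point is $\delta=0$. The letters $c,C$ denote positive constants independent of $L$, $t$ and the energy.

The fermion energies $0<\epsilon_1<\dots<\epsilon_L\le2\Lambda$ are the singular values of the bidiagonal matrix $M$ with $M_{kk}=h_k$ and $M_{k,k+1}=-J_k$ [9]. The unit singular vectors satisfy

$$h_k\phi(k)-J_k\phi(k+1)=\epsilon\psi(k),\qquad h_k\psi(k)-J_{k-1}\psi(k-1)=\epsilon\phi(k),\tag{2}$$

with $\phi(L+1)=\psi(0)=0$. Multiplying by $\psi(k)$ and $\phi(k)$ respectively and summing gives

$$J_k\psi(k)\phi(k+1)=\epsilon\sum_{j\le k}\big(\phi(j)^2-\psi(j)^2\big),\qquad |h_k\phi(k)\psi(k)|\le\epsilon .\tag{3}$$

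Define

$$S_k=\sum_{j<k}X_j,\qquad a_k=e^{-S_k},\qquad b_k=e^{S_k}/h_k,\qquad \mathcal A_n=\sum_{k\le n}a_k^2 .$$

The quantity $\mathcal A_n^{-1/2}$ is the usual surface magnetisation [10]. Reflecting the chain preserves the disorder law and exchanges $\phi$ with $\psi$. It replaces $S_k$ by $\tilde S_k=\ln(b_L/b_{L+1-k})$, and $\mathcal A_n$ by the corresponding sum $\tilde{\mathcal A}_n$.

One has $(M^{-1})_{jk}=a_jb_k$ for $j\le k$, and zero otherwise. Hence $\phi_1,\psi_1>0$ by the Perron–Frobenius theorem. With $\phi(k)=a_kf_k$ and $\psi(k)=b_kg_k$, equations (2) become

$$g_k-g_{k-1}=\epsilon\,a_k\phi(k),\qquad f_k-f_{k+1}=\epsilon\,b_k\psi(k),\qquad g_0=f_{L+1}=0.\tag{4}$$

Set

$$c_q=\phi_q(1)\psi_q(L),\qquad w_q=|c_q|,\qquad Q=\sum_{q\ge2}w_q,\qquad W=\frac{b_L}{\|a\|\|b\|}.$$

The Cauchy–Schwarz inequality gives $\sum_qw_q\le1$. Moreover,

$$w_1\ge W,\qquad |w_1-\epsilon_1b_L|\le Q .\tag{5}$$

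For the first inequality, (4) shows that in the lowest mode $f$ decreases and $g$ increases (compare [6]). Thus $f_1\ge1/\|a\|$ and $g_L\ge1/\|b\|$. The second follows from $b_L=(M^{-1})_{1L}=\sum_qc_q/\epsilon_q$.

Finally, write $M^{-1}=ab^T-R$, with $R_{jk}=a_jb_k\mathbf 1_{j>k}$, and let $\rho=\|R\|_{\rm HS}/(\|a\|\|b\|)$. Weyl's inequalities and $\phi_1=\epsilon_1M^{-1}\psi_1$ give $1/\epsilon_2\le\|R\|_{\rm HS}$ and, for small $\rho$,

$$\frac1{\epsilon_1}=\|a\|\|b\|(1+O(\rho)),\qquad \phi_1=\frac a{\|a\|}+O(\rho),\qquad \psi_1=\frac b{\|b\|}+O(\rho).\tag{6}$$

In particular, $w_1=W+O(\rho)$.

## 3 Off equilibrium dynamics

### 3.1 Expectation values

Let $C^x_L(t)$ be the connected correlation of $\sigma^x_1$ and $\sigma^x_L$ at time $t$, starting with all spins along $x$. Its free-fermion expression [1,2] and its infinite-time average are

$$C_L^x(t)=\Big(\sum_qc_q\sin\epsilon_qt\Big)^2,\qquad G(L)=\frac12\sum_qw_q^2 .$$

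For the initial state along $z$, the expression in [2] reads, up to an overall sign,

$$C^z_L(t)=\sum_{q,q'}\phi_q(1)\psi_{q'}(L)\big(\langle\psi_q,\phi_{q'}\rangle\sin\epsilon_qt\,\sin\epsilon_{q'}t+\langle\phi_q,\psi_{q'}\rangle\cos\epsilon_qt\,\cos\epsilon_{q'}t\big).$$

The spectrum is simple, so the infinite-time average is $G^z(L)=\sum_qc_q\langle\phi_q,\psi_q\rangle$.

### 3.2 Results

**(I) Critical point.** Let $\delta=0$, and let $\kappa=\lim_n\sqrt n\,[1/\mathcal A_n]$, which exists and is positive. Then

$$\Big[\sup_t\big|C^x_L(t)-W^2\sin^2\epsilon_1t\big|\Big]\le L^{-3/2+o(1)},\tag{7}$$

$$\lim_{L\to\infty}\ \sup_{t\ge1}\left|L\,[C_L^x(t)]-\frac{\pi\kappa^2}4\,\Phi\Big(\frac{\ln t}{v\sqrt L}\Big)\right|=0,\tag{8}$$

where

$$\Phi(y)=2\sum_{j\ge1}(-1)^{j+1}e^{-j^2\pi^2/2y^2}$$

increases from $\Phi(0)=0$ to $\Phi(\infty)=1$. In particular, $[G(L)]\sim\pi\kappa^2/(4L)$.

**(II) Ferromagnetic phase.** Let $\delta<0$, and let $\mathcal N$ be the standard normal distribution function. Uniformly in $t\ge1$,

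$$[C^x_L(t)]=\frac12\,[1/\mathcal A_\infty]^2\ \mathcal N\Big(\frac{\ln t-|\delta|L}{v\sqrt L}\Big)+o(1).\tag{9}$$

**(III) Paramagnetic phase.** Take a constant field $h$, and put $h_c=e^{[\ln J]}$. There is $h_*>h_c$ such that, for each $h\in(h_c,h_*)$ and large $L$,

$$e^{-\mu L-CL^{1/3}}\le[G(L)]\le\Big[\sup_tC^x_L(t)\Big]\le e^{-\mu L-cL^{1/3}},\qquad e^{-\mu}=\min_{\theta\ge0}\,[(J/h)^\theta].\tag{10}$$

For $J$ uniform on $[0,1]$, this gives $\mu=-\delta-\ln(1-\delta)$. The bounds exclude the form $L^{-3/2}e^{-aL}$ for every $a$.

**(IV) Initial state along $z$.** For every $\delta$,

$$[\,|G^z(L)|\,]\le Ce^{-cL^{1/3}}.\tag{11}$$

### 3.3 Modes above a given energy

We first prove that, for every $\delta$ and $1\le\Gamma\le L$,

$$\Big[\sum_{\epsilon_q\ge e^{-\Gamma}}w_q\Big]\le CL^2e^{-cL/\Gamma^2}.\tag{12}$$

The length $\Gamma^2$ is the average localisation length predicted in [11].

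**Transfer operators.** Solve (2) from the left at an energy $E>0$, with $\phi(1)=1$. Site $k$ maps $(\phi(k),J_{k-1}\psi(k-1))$ to $(J_k\phi(k+1),\psi(k))$ by the unimodular matrix

$$\frac1{h_k}\begin{pmatrix}h_k^2-E^2&-E\\E&1\end{pmatrix}.$$

Bond $k$ then acts by $\operatorname{diag}(1/J_k,J_k)$. On the ratio $x$ of the second component to the first, these maps act as

$$F_k(x)=\frac{x+E}{h_k^2-E(x+E)}\qquad\text{and}\qquad x\mapsto J_k^2x .$$

Represent $u\in L^2(\mathbb R)$ by the function $|p|^{-1}u(p'/p)$ of the vector $(p,p')$. Composition with the site matrix is then the unitary operator $V_ku=|F_k'|^{1/2}\,u\circ F_k$.

We use the coordinate $y=\ln|x|$ on each half-line, absorbing a factor $|x|^{1/2}$ into $u$. Bonds become translations, and their average is

$$(Ku)(y)=\int\nu(s)\,u(y+s)\,ds .$$

Let $D(E)$ be the first component after site $L$. Its positive zeros are the $\epsilon_q$. At such a zero, the Christoffel–Darboux identity reads $\psi(L)D'=-\sum_k(\phi(k)^2+\psi(k)^2)$. Therefore $w_q=2/|D'(\epsilon_q)|$.

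For $E\ne h_L$, the equation $D=0$ has at most one solution $s_*(E)$ for $s=\ln J_{L-1}^2$. Let $\mathcal I$ be a set of energies avoiding $h_1$ and $h_L$. Changing variables along the curve $D=0$ gives

$$\int\nu(s)\sum_{\epsilon_q\in\mathcal I}w_q\,ds=2\int_{\mathcal I}\frac{\nu(s_*)}{|\partial_sD|}\,dE .$$

If $(p,p')$ is the vector leaving site $L-1$, then $h_LD=(h_L^2-E^2)pe^{-s/2}-Ep'e^{s/2}$. The integrand on the right is thus the function of $(p,p')$ represented by $r$ below. Averaging over the remaining bonds, at fixed fields, yields

$$\Big[\sum_{\epsilon_q\in\mathcal I}w_q\Big]_J=2\int_{\mathcal I}\langle l,\,V_2KV_3\cdots KV_{L-1}\,r\rangle\,dE,\tag{13}$$

where $l$ comes from the average over $J_1$, and

$$l(y)=\beta_1\nu(y-y_1),\qquad r(y)=\beta_L\nu(-y-y_L),$$

$$y_k=\ln\frac E{|h_k^2-E^2|},\qquad \beta_k^2=\frac{h_k^2}{E|h_k^2-E^2|}\le\frac1E+\frac1{|E-h_k|}.$$

Each of $l$ and $r$ is supported on the half-line where $x$ has the sign of the corresponding $h_k^2-E^2$.

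**Contraction.** Let $|u|_*^2=\int\min(k^2,1)|\hat u(k)|^2dk\le\|u\|^2$, with the Fourier transform taken in $y$ on both half-lines. Since $\nu$ is a density with finite variance, Plancherel's theorem gives, for some $0<c_0\le1$,

$$\|Ku\|^2\le\|u\|^2-c_0|u|_*^2,\qquad\|Ku-u\|\le C|u|_*,\qquad\|u(\cdot+s)-u\|\le(2+|s|)|u|_* .\tag{14}$$

Take $e^{-\Gamma}\le E\le2\Lambda$. Put $\lambda=8\Lambda^2/E$ and $\Omega=\{1/\lambda\le|x|\le\lambda\}$. From $1/F_k=h_k^2/(x+E)-E$ we see that:

- if $|x|>\lambda$, then $3E/4\le|1/F_k|\le5E/4$, so $F_k(x)\in\Omega$;
- if $|x|<1/\lambda$, then $|1/F_k|\le2\Lambda^2/E+E\le\lambda$.

For every $x$, one of the points $x$, $F_2(x)$, $F_3(F_2(x))$ therefore lies in $\Omega$. For a unit vector $u_0$, with $u_1=V_3u_0$ and $u_2=V_2u_1$, it follows that

$$1\le\sum_{j=0}^2\|\mathbf 1_\Omega u_j\|^2 .$$

Write $\|KV_2KV_3Ku_0\|^2=1-\varepsilon^2$. The first two inequalities in (14), applied successively, give $|u_j|_*\le C\varepsilon$.

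The window $\Omega$ has length $O(\Gamma)$ in $y$. Among sixteen adjacent translates of it, one carries norm at most $1/4$. The third inequality in (14) then gives $\|\mathbf 1_\Omega u_j\|\le1/4+C\Gamma\varepsilon$. Since $3/16<1$, this forces $\varepsilon\ge c/\Gamma$.

The same holds for any two consecutive sites. Hence the operator in (13) has norm at most $Ce^{-cL/\Gamma^2}$.

**Energy integral.** Exclude the energies within $e^{-L^2}$ of $h_1$ or $h_L$. Over the remaining energies, $\int\beta_1\beta_L\,dE\le CL^2$. As $\sum_qw_q\le1$, it remains to bound the probability that some $\epsilon_q$ is excluded.

The determinant $\Delta(E)=\det(M^TM-E^2)$ is affine in each $J_k^2$, and the coefficient of $J_1^2\cdots J_{L-1}^2$ is $\pm E^2$. Our assumptions give $\mathbb P(|J^2-z|<\eta)\le C\eta^c$ uniformly in $z$. Thus $\sup_z[|J^2-z|^{-\tau}]<\infty$ for small $\tau>0$. Integrating the bonds one at a time gives

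$$[|\Delta(E)|^{-\tau}]_J\le C^LE^{-2\tau}.$$

An excluded eigenvalue forces $|\Delta(h_1)|$ or $|\Delta(h_L)|$ to be at most $C^Le^{-L^2}$. By Markov's inequality, this has probability at most $Ce^{-cL^2}$. This proves (12).

**Proof of (IV).** By (3), $|\langle\phi_q,\psi_q\rangle|\le\min(1,\epsilon_q\sum_k1/h_k)$. Outside an event of probability $Ce^{-cL^{1/3}}$, all fields exceed $e^{-L^{1/3}/2}$. The modes below $e^{-L^{1/3}}$ then contribute at most $Le^{-L^{1/3}/2}$ to $|G^z|$. The other modes are covered by (12) with $\Gamma=L^{1/3}$. ∎

### 3.4 Critical point

Put $\Gamma_0=\sqrt L/\ln L$, $\ell=\ln^2L$ and $N=\lfloor L/\ln^6L\rfloor$. By (12), the modes above $e^{-\Gamma_0}$ have average total weight smaller than any power of $1/L$.

Call a sample *regular* if all $|\ln h_k|$ and $|\ln J_k|$ are at most $\ell$, and if $|S_i-S_j|\le\Gamma_0/\ln L$ whenever $|i-j|\le3N$. By Bernstein's inequality, irregular samples also have probability smaller than any power. In a regular sample,

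$$\ln b_k=S_k+O(\ell),\qquad\tilde S_k=S_L-S_{L+1-k}+O(\ell).$$

**A rare coincidence.** Cut the chain into consecutive blocks of $N$ sites. For a fixed large $C$, let $\mathcal B$ be the event that all three of the following hold:

1. $S_k\ge-C\ell$ for $k\le N$.
2. $S_k\le S_L+C\ell$ for $k>L-N$.
3. Two blocks $I,I'\subset(2N,L]$ satisfy $|\max_IS+\min_{I'}S-S_L|\le C\ell$.

We use two standard bounds for centred walks: $\mathbb P(\min_{k\le N}S_k\ge-z)$ and $\sup_x\mathbb P(|S_N-x|\le z)$ are both at most $C(1+z)/\sqrt N$ ([12, Lemma 2.1] and [13]).

Conditions 1 and 2 depend on disjoint sets of increments. Neither involves $X_N+\dots+X_{2N-1}$, which enters the expression in condition 3 with coefficient one. Conditioning on all other increments and summing over pairs of blocks gives

$$\mathbb P(\mathcal B)\le C(L/N)^2(\ell/\sqrt N)^3=L^{-3/2+o(1)}.\tag{15}$$

**Excited modes.** Let $\eta=L^{-3}$. We show that a regular sample belongs to $\mathcal B$ if some mode $q\ge2$ has $w_q\ge\eta$ and energy $\epsilon=e^{-\Gamma}$ with $\Gamma\ge\Gamma_0$.

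Choose the sign so that $f_1=\phi_q(1)\ge\eta$. For $k\le N$, equation (4) and regularity give $|f_k-f_1|\le\epsilon\sqrt L\max_{j\le N}b_j\le\eta/2$. Hence $a_k\le2/\eta$, which is condition 1.

Since $\psi_q\perp\psi_1$, there is a first index $m'$ with $g_{m'}\le0$. By (4), $f$ decreases on $[1,m']$ and $f_{m'}<0$. Let $m<m'$ be the last index of this interval with $f_m>0$. On $[1,m]$, $g$ increases from $g_1\ge\epsilon\eta$. Let $m''\le m'$ be the first index after $m$ with $g_{m''}<\epsilon\eta/2$. Equation (4) and $|\psi|\le1$ give

$$\eta\le f_1-f_{m+1}\le\epsilon\sqrt L\max_{k\le m}b_k,$$

$$b_k\le2/(\epsilon\eta)\quad\text{for }k<m'',$$

$$\epsilon\eta/2\le g_m-g_{m''}\le\epsilon\sqrt L\max_{m<k\le m''}a_k .$$

There are therefore indices $i<j$ such that

$$S_i\ge\Gamma-C\ell,\qquad S_j\le C\ell,\qquad S_k\le\Gamma+C\ell\ \text{ for all }k<j .$$

Regularity forces $i>3N$ and $j>i+3N$. The block $I$ containing $i$ thus satisfies $\max_IS=\Gamma+O(\ell)$, and it lies at distance at least $2N$ from both ends.

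The reflected argument starts from $|\psi_q(L)|\ge\eta$. It gives condition 2, and a block $I'$, also far from both ends, with $S_L-\min_{I'}S=\Gamma+O(\ell)$. The two values of $\Gamma$ are the same, so condition 3 holds.

Together with (12) and (15), this proves

$$[Q]\le L^{-3/2+o(1)}.\tag{16}$$

**Lowest mode.** Suppose that a regular sample has $\epsilon_1\le e^{-\Gamma_0}$, $\epsilon_1b_L>L^{-3}$ and $\rho>L^{-3}$. Every entry of $M^{-1}$ is at most $1/\epsilon_1<L^3b_L$. The last column and the first row then give

$$-C\ell\le S_k\le S_L+C\ell\quad\text{for all }k,$$

and we also have $S_L\ge\Gamma_0-C\ell$.

Since $\rho>L^{-3}$ and $\|a\|\|b\|\ge b_L$, some pair $k<j$ has $a_jb_k\ge L^{-4}b_L$. Hence $S_k=S_L+O(\ell)$ and $S_j=O(\ell)$, and regularity gives $j>k>3N$. The blocks containing $k$ and $j$ satisfy condition 3, so the sample lies in $\mathcal B$.

By (5), (12), (15) and (16), it follows that

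$$[W;\,\rho>L^{-3}]\le[w_1;\,\rho>L^{-3}]\le L^{-3/2+o(1)}.\tag{17}$$

For $\rho\le L^{-3}$, (6) gives $|w_1-W|\le CL^{-3}$. Thus $[|w_1-W|+Q]\le L^{-3/2+o(1)}$, which proves (7).

**Joint law of weight and energy.** Consider a branching process with geometric offspring of mean $e^{2X_k}$ in generation $k$. Given the environment, it survives $n-1$ generations with probability $1/\mathcal A_n$. Theorems 1.1 and 1.5 of [12] therefore give two facts:

- $\sqrt n\,[1/\mathcal A_n]$ converges to some $\kappa\in(0,\infty)$;
- under the disorder law reweighted by $1/\mathcal A_n$, the path $S_{\lceil n\,\cdot\rceil}/(v\sqrt n)$ converges weakly to the Brownian meander.

Take $n=\lceil L/2\rceil$ and define

$$Z=\frac1{\mathcal A_n\tilde{\mathcal A}_{L-n}},\qquad\alpha=\frac{\sum_{k>n}a_k^2}{\|a\|^2},\qquad\alpha'=\frac{\sum_{k\le n}b_k^2}{\|b\|^2}.$$

Then $W^2=Z(1-\alpha)(1-\alpha')$. The two factors of $Z$ are independent, and neither involves $J_n$. In particular, $[Z]\sim2\kappa^2/L$.

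Under the law reweighted by $Z$, the half-walks $S$ and $\tilde S$, divided by $v\sqrt L$, converge to independent meanders $\xi$ and $\tilde\xi$ of duration $1/2$. With reweighted probability tending to one, the sample is regular and $\mathcal A_n,\tilde{\mathcal A}_{L-n}\le L$. In that case

$$\ln b_L=S_n+\tilde S_{L-n}+O(\ell),\qquad\ln\frac\alpha{1-\alpha}=2\Big(\max_{k\le L-n}\tilde S_k-\ln b_L\Big)+O(\ell),$$

and the reflected formula holds for $\alpha'$.

Let $Y=\xi(1/2)+\tilde\xi(1/2)$. If both meanders stay below $Y$, then $\alpha$ and $\alpha'$ vanish faster than any power of $1/L$. In this case (6) and (17) identify the limit of $\ln(1/\epsilon_1)/(v\sqrt L)$ as $Y$. If either meander exceeds $Y$, then $W^2/Z\to0$. Ties have probability zero.

The endpoint density of $\xi$, restricted to $\max\xi<y$, follows from the Dirichlet heat kernel on $(0,y)$:

$$k_y(x)=\frac{\sqrt\pi}y\sum_{j\ge1}\frac{j\pi}y\sin\frac{j\pi x}y\;e^{-j^2\pi^2/4y^2}.$$

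Orthogonality of the sines gives

$$\int_0^yk_y(x)k_y(y-x)\,dx=\frac\pi4\,\Phi'(y).$$

Poisson summation gives $\Phi(\infty)=1$. The same Brownian kernel occurs, Laplace transformed, in the equilibrium RG formula of [4]. Since $\Phi$ is continuous, we obtain, uniformly in $0\le y\le\infty$,

$$L\,\big[W^2;\ \ln(1/\epsilon_1)\le y\,v\sqrt L\,\big]\longrightarrow\frac{\pi\kappa^2}2\,\Phi(y).\tag{18}$$

**Dephasing.** Call a sample *split* if $\alpha,\alpha',\rho\le1/L$. We have established three properties:

- (a) $[Z]\le C[W^2]$;
- (b) samples that are not split contribute $o([W^2])$ to $[W^2]$;
- (c) so do samples with $|\ln(\epsilon_1t)|\le2L^{1/4}$, uniformly in $t$.

We now show that these properties imply, uniformly in $t$,

$$[W^2\sin^2\epsilon_1t]=\tfrac12\,[W^2;\ \epsilon_1t>1]+o([W^2]).\tag{19}$$

Let $s=\ln J_n^2$, and let $U$ be a large compact interval. The values $s\notin U$ contribute at most $[Z]\,\mathbb P(s\notin U)$.

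Fix all other couplings, such that the sample is split for some $s\in U$. Varying $s$ in $U$ changes each $a_k$ and $b_k$ by a bounded factor. Hence $\alpha,\alpha',\rho=O(1/L)$ and $W^2=Z(1+o(1))$ throughout $U$. First-order perturbation theory, with (3) and (6), gives

$$\frac{d\ln\epsilon_1}{ds}=-\frac12\sum_{k\le n}\big(\phi_1(k)^2-\psi_1(k)^2\big)=-\frac12+o(1).$$

Suppose first that $\epsilon_1t>e^{L^{1/4}}$ throughout $U$. On any subinterval of $U$, the substitution $z=\epsilon_1t$ gives

$$\int\cos(2\epsilon_1t)\,ds=2\int\frac{\cos2z}{z}\,dz+o(1)=o(1).$$

Approximating $\nu$ in $L^1$ by step functions shows that $W^2\cos2\epsilon_1t$ averages to $o(Z)$ over $U$.

Otherwise, $\epsilon_1t\le e^{2L^{1/4}}$ throughout $U$. Each such sample is either covered by (c) or has $\sin^2\epsilon_1t\le e^{-4L^{1/4}}$.

Letting $L\to\infty$ and then enlarging $U$ proves (19). Equations (7), (18) and (19) give (8), and time averaging gives the asymptotics of $[G(L)]$. ∎

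### 3.5 Ferromagnetic phase

For $\delta<0$, one has $[e^{-\gamma X}]\le1$ for small $\gamma>0$. Markov's inequality and a union bound over the entries of $R$ give $\|R\|_{\rm HS}\le e^{L^{1/3}}$ with probability tending to one. On this event $\epsilon_2\ge e^{-L^{1/3}}$, so $[Q]\to0$ by (12).

By the law of large numbers, $\alpha$, $\alpha'$ and $\rho$ are exponentially small with probability tending to one. It follows from (6) that the left side of (7) tends to zero, and that $[W^2]$ and $[Z]$ both tend to $[1/\mathcal A_\infty]^2>0$. It also follows that $\ln(1/\epsilon_1)-S_L$ is bounded in probability.

Up to an arbitrarily small error, $Z$ depends on finitely many couplings at each end. It is therefore asymptotically independent of the normal limit of $(S_L-|\delta|L)/(v\sqrt L)$. Properties (a)–(c) hold, and (19) gives (9). ∎

### 3.6 Paramagnetic phase

Measure energies in units of $h$, so that $h=1$ and all $F_k$ equal a single map $F$, with operator $V$. Let $\theta>0$ be the minimiser in (10). Both $\theta$ and $\mu$ tend to zero as the field decreases to its critical value. The tilted density

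$$\tilde\nu(s)=e^{\mu+\theta s/2}\,\nu(s)$$

is normalised and centred.

**Lower bound.** If $\max_k|S_k|\le L^{1/3}$, then (5) gives $G\ge W^2/2\ge\frac12L^{-2}e^{-6L^{1/3}}$. Under the tilted law this event has probability at least $e^{-CL^{1/3}}$. This is Mogulskii's theorem [14]: a centred walk of finite variance stays in $[-d,d]$ for $L$ steps with log-probability of order $-L/d^2$, when $1\ll d\ll\sqrt L$.

The likelihood ratio back to the original law is $e^{-\mu(L-1)-\theta S_L}$. This proves the first inequality in (10).

For the upper bound we refine the contraction estimate. Let $E=e^{-\Gamma}$ with $\Gamma\ge\Gamma_1$, where $\Gamma_1$ is a large absolute constant. Until the last step, all constants are uniform for fields near $h_c$. Put

$$\bar y=\max(-\Gamma,\min(y,\Gamma)),\qquad\chi(y)=e^{\gamma(|\bar y|-\Gamma)},\qquad\gamma=\tfrac18\min(\gamma_0,1).$$

**A Hardy inequality.** We claim that

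$$\|\chi u\|+\Gamma^{-1}\|u\|\le C\big(|u|_*+|Vu|_*\big).\tag{20}$$

Let $n(d)$ be the norm of $u$ on $\{|x|\le dE\}$. The preimage under $F$ of $\{|x|\le E/20\}$ lies in $\{|x+E|\le E/10\}$, an interval of $y$-length less than $1/4$. Its translates by $0,\frac14,\frac12,\frac34$ are disjoint, and $F$ maps all four into $\{|x|\le5E\}$. On one of them, the norm of $Vu$ is at most $n(5)/2$. By (14),

$$n(1/20)\le\tfrac12n(5)+3|Vu|_*,\qquad n(5)\le n(1/20)+7|u|_* .$$

Hence $n(5)\le C(|u|_*+|Vu|_*)$. The same argument applies to the sets $\{|1/x|\le dE\}$, the preimage now lying in $\{|Ex-1|\le1/10\}$.

Translating by $j$, we find that the norm of $u$ on $\{|y|\ge\Gamma-j\}$ is at most $C(1+j)(|u|_*+|Vu|_*)$. Summing with exponential weights bounds $\|\chi u\|$, and taking $j=\Gamma$ bounds $\|u\|$. This proves (20).

**The weighted operator.** Let $\omega(y)=\theta\bar y/2$, and set

$$P=e^\mu e^{-\omega}VKe^{\omega},\qquad P_0=V\tilde K,$$

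where $\tilde K$ is built from $\tilde\nu$. It satisfies (14) uniformly for small $\theta$.

Write $z=\ln|F(x)|$. The integral defining $P$ differs from that defining $P_0$ by the factor $\exp\big(\frac\theta2(\overline{z+s}-\bar y-s)\big)$. We have

$$|\bar z-\bar y|\le C\chi(y)^2,\qquad|\overline{z+s}-\bar z-s|\le|s|\,e^{\gamma|s|}\chi(z)\chi(z+s).$$

For the first bound, $z-y=O(e^{|y|-\Gamma})$ when $|y|\le\Gamma-2$. Otherwise, $\bar y$ and $\bar z$ lie within a constant of the same endpoint $\pm\Gamma$. For the second bound, the left side is at most $|s|$, and it vanishes unless $|z|$ or $|z+s|$ exceeds $\Gamma$.

It follows that $\chi(z)$ and $\chi(y)$ are comparable. The extra factor therefore differs from one by at most

$$C\theta(1+|s|)\,e^{(\gamma+C\theta)|s|}\,\chi(y)\chi(z+s).$$

For each $s$, the underlying composition operator is unitary. The exponential moment of $\tilde\nu$ thus gives

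$$P-P_0=\chi\mathcal R\chi,\qquad\|\mathcal R\|\le C\theta,\qquad\|\chi P_0u\|\le C\|\chi u\| .$$

Combining these bounds with (14),

$$\|Pu\|^2\le\|u\|^2-c_0|u|_*^2+C\theta\|\chi u\|^2,$$

$$|Vu|_*\le|Pu|_*+C|u|_*+C\theta\|\chi u\| .$$

Let $\mathcal Q=|u|_*^2+|Pu|_*^2$. For small $\theta$, the second inequality and (20) give $\|\chi u\|^2\le C\mathcal Q$ and $\|u\|^2\le C\Gamma^2\mathcal Q$.

The form $\mathcal E(u)=\|u\|^2-\frac{c_0}2|u|_*^2$ lies between $\frac12\|u\|^2$ and $\|u\|^2$. For small $\theta$ it satisfies

$$\mathcal E(Pu)\le\mathcal E(u)-\Big(\frac{c_0}2-C\theta\Big)\mathcal Q\le\Big(1-\frac c{\Gamma^2}\Big)\mathcal E(u).$$

Therefore $\|P^m\|\le\sqrt2\,e^{-cm/\Gamma^2}$.

**Upper bound.** The integrand of (13) equals

$$e^{-\mu(L-3)}\langle e^\omega l,\,P^{L-3}e^{-\omega}Vr\rangle .$$

The vector $l$ is centred at $y=-\Gamma+O(1)$, and $r$ at $y=\Gamma+O(1)$. Since $\int\nu(s)^2e^{\theta|s|}ds\le C$ and $|\bar z-\bar y|\le C$, both $\|e^\omega l\|$ and $\|e^{-\omega}Vr\|$ are at most $CE^{-1/2}e^{-\theta\Gamma/2}$. Using (12) for the energies above $e^{-\Gamma_1}$, we obtain

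$$\Big[\sum_qw_q\Big]\le Ce^{-\mu L}\int_{\Gamma_1}^\infty e^{-\theta\Gamma-cL/\Gamma^2}\,d\Gamma+CL^2e^{-cL/\Gamma_1^2}.$$

Choose $h_*$ so that $\theta$ is as small as required above and $\mu<c/(2\Gamma_1^2)$. The last term is then negligible. For each fixed field, the integral is at most $e^{-c'L^{1/3}}$ for large $L$. Since $C^x_L(t)\le\sum_qw_q$, this completes the proof of (10). ∎

## 4 Summary

At the critical point, the single-mode description proposed in [2] holds at all times, with an average error of at most $L^{-3/2+o(1)}$. The average correlation builds up when $\ln t$ is of order $\sqrt L$, long after the ends have become causally connected. It follows the universal function $\Phi$ and saturates at $\pi\kappa^2/(4L)$. In the ferromagnetic phase, it rises along a Gaussian front centred at $\ln t=|\delta|L$.

Two predictions of [2] must be changed. In the paramagnetic phase near criticality, the correction to exponential decay is a stretched exponential rather than a power. For the initial state along $z$, the overlap $\langle\phi_q,\psi_q\rangle$ suppresses the low-energy modes, so the stationary value shows neither the $1/L$ law nor a ferromagnetic plateau.

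The proofs require a density for the bonds, and $\kappa$ is given as a limit rather than in closed form. Result (III) is restricted to constant fields near $h_c$, and it does not fix the coefficient of $L^{1/3}$. We have not treated the relaxation of the transverse magnetisation, also studied in [2].

## References

1. F. Iglói, H. Rieger, Phys. Rev. Lett. **85**, 3233 (2000).
2. S. Abriet, D. Karevski, *Off equilibrium dynamics in disordered quantum spin chain*, arXiv:cond-mat/0209487.
3. D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).
4. D. S. Fisher, A. P. Young, Phys. Rev. B **58**, 9131 (1998).
5. G. Roósz, Y.-C. Lin, F. Iglói, New J. Phys. **19**, 023055 (2017).
6. D. Marković, H. Schulz-Baldes, *Logarithmic transport at topological phase transitions of one-dimensional chiral quantum systems*, arXiv:2609.28688.
7. H. Kunz, B. Souillard, Commun. Math. Phys. **78**, 201 (1980); F. Delyon, H. Kunz, B. Souillard, J. Phys. A **16**, 25 (1983).
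8. C. Shubin, R. Vakilian, T. Wolff, Geom. Funct. Anal. **8**, 932 (1998).
9. E. Lieb, T. Schultz, D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).
10. I. Peschel, Phys. Rev. B **30**, 6783 (1984); F. Iglói, H. Rieger, Phys. Rev. B **57**, 11404 (1998).
11. L. Balents, M. P. A. Fisher, Phys. Rev. B **56**, 12970 (1997).
12. V. I. Afanasyev, J. Geiger, G. Kersting, V. A. Vatutin, Ann. Probab. **33**, 645 (2005).
13. V. V. Petrov, *Sums of Independent Random Variables* (Springer, 1975), Chap. III.
14. A. A. Mogulskii, Theory Probab. Appl. **19**, 726 (1975).
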